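# A kernel inequality and a short proof of the no-CSIT outer bound for isotropic MIMO interference channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Zhu and Guo's outer bound on the degrees of freedom (DoF) of the two-user MIMO interference channel with isotropic fading and no channel state information at the transmitters (CSIT). The proof has one high-SNR estimate: a fading matrix $A$ conveys at most $\dim A(\ker B)$ more degrees of freedom than a fading matrix $B$. This estimate replaces the amplitude–phase decomposition, the amplitude-comparison lemma and the MIMO capacity results used in Zhu and Guo's two proofs. It also removes an integrability condition that those proofs need but the theorem does not assume. One more application gives the known sharp converse.

## 1. The theorem

Transmitter $i$ has $M_i$ antennas and receiver $j$ has $N_j$ antennas. At time $t$, receiver $j\in\{1,2\}$ observes

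$$y_{j,t}=H_{1j,t}\,x_{1,t}+H_{2j,t}\,x_{2,t}+z_{j,t},\qquad z_{j,t}\sim\mathcal{CN}(0,I).$$

The fading and noise processes are i.i.d. in time and mutually independent. Each receiver knows its incoming matrices, and the transmitters know only their laws. The two messages are uniform, and independent of each other and of the channel. Every codeword satisfies $\sum_{t=1}^n\|x_{i,t}\|^2\le nP$. A general noise variance only rescales $P$.

A random matrix $H$ is *isotropic* if $HQ$ has the same law as $H$ for every fixed unitary $Q$. A pair $(d_1,d_2)$ is an *achievable DoF pair* if there are achievable rate pairs $(R_1(P),R_2(P))$ with $R_i(P)/\log P\to d_i$ as $P\to\infty$. Logarithms are to base 2, and $\|\cdot\|$ is the Frobenius norm.

**Theorem 1** (Zhu and Guo [1]). *Suppose that each $H_{ij}$ is isotropic, has full rank almost surely, and satisfies $\mathbb E\|H_{ij}\|^2<\infty$. Then every achievable DoF pair satisfies*

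$$d_i\le\min(M_i,N_i),\qquad i=1,2,\tag{1a}$$

$$d_1+\frac{\min(N_1,N_2,M_2)}{\min(N_2,M_2)}\,d_2\le\min(M_1+M_2,N_1),\tag{1b}$$

$$\frac{\min(N_1,N_2,M_1)}{\min(N_1,M_1)}\,d_1+d_2\le\min(M_1+M_2,N_2).\tag{1c}$$

## 2. Previous proofs and what is new

### Previous proofs

The original proof [1] uses a randomized singular value decomposition (SVD), an amplitude-comparison lemma, a Brascamp–Lieb-type inequality proved through the I-MMSE relation, and a Marton-type expansion over time.

The same bound was found independently by Huang, Jafar, Shamai and Vishwanath [2] for Rayleigh fading, and by Vaze and Varanasi [3]. The latter treat i.i.d. row directions by channel enhancement and removal of redundant antennas, and then extend the result to other fading classes, including isotropic ones. Rassouli, Hao and Clerckx [6] gave a short argument from a cyclic Shearer inequality. It assumes i.i.d. entries with a common law on all links, so it does not cover Theorem 1.

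The simplest earlier proof I know for general isotropic fading is in Zhu and Guo's journal paper [4], which simplifies [1] considerably. That paper also proves a sharper bound in the antenna regime where Theorem 1 is loose for Rayleigh fading. Vaze and Varanasi [5] gave a simpler proof of the sharper bound by "interference localization".

### What is new

The bounds themselves are known. The contribution is a proof with three advantages.

**1. One elementary estimate does all the high-SNR work.** Lemma 1 shows that, at the DoF scale, only the kernel of a fading matrix matters. The table compares the resulting proof with that of [4].

| Task | In [4] | Here |
|---|---|---|
| Use isotropy | Randomized SVD with independent factors (Lemma 1 there), then a sufficient-statistic reduction | Couple two matrices to have the same kernel |
| Remove the singular values | Amplitude lemma (Lemma 2 there) | Lemma 1 |
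| Make user 1's input Gaussian | Vector form of a theorem of Zamir and Erez (Theorem 2 there) | Not needed |
| Bound the total information at a receiver | Optimality of white Gaussian inputs, and ergodic capacity asymptotics | Lemma 1 |
| Single-user bounds | Quoted | Lemma 1 |
| Compare different ranks | Phase lemma (Lemma 3 there) | Swap two rows |

Theorem 1 is proved without any case distinction on the antenna numbers.

**2. The proof covers all the stated fading laws.** The arguments in [1] and [4] treat $\mathbb E\log^+(1/\det\min(I,\Lambda))$ as a finite constant, where $\Lambda$ is the diagonal matrix of singular values of a link. Under the hypotheses of Theorem 1 this quantity can be infinite (Section 5). No such condition is needed here.

**3. The sharper bound of [4, 5] needs no further lemma.** It follows in a few lines (Section 4).

### Borrowed ideas

The use of Fano's inequality is the usual one, and multiplication by an independent Haar matrix is taken from [1]. Concavity from exchangeability goes back to Han [8] and is used in [2, 3].

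Lemma 1 is a quantitative form of the familiar principle of reconstructing a signal "within noise distortion" [2, 3, 7]. A related estimate, for jointly isotropic pairs, is Lemma 4 of [4]. The splitting of the receive space in Section 4 is the idea behind interference localization [5]. No result of these papers is assumed below.

## 3. Proof of Theorem 1

We use Fano's inequality, the basic rules for entropy and mutual information [9], and two standard facts.

- **Maximum entropy.** If a complex random vector $r$ satisfies $\mathbb E\,rr^*\preceq K$, then $h(r)\le\log\det(\pi eK)$.
- **A determinant identity.** If $K\succ0$, then $\det(K+pDD^*)=\det K\prod_{i=1}^{\operatorname{rank}D}(1+p\lambda_i)$ for some $\lambda_i>0$. So its logarithm is nondecreasing and concave in $p\ge0$, and equals $(\operatorname{rank}D)\log p+O(1)$ as $p\to\infty$.

### Notation

Fix an achievable DoF pair. For each $P\ge2$, choose a code with rates $R_i(P)$, some length $n=n(P)$, and error probabilities at most $1/P$. All $o(1)$ terms refer to $P\to\infty$.

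Let $X=(X_1,X_2)$ be the pair of transmitted codewords, and let $x_t\in\mathbb C^{M_1+M_2}$ be the stacked input at time $t$. The powers $p_t=\mathbb E\|x_t\|^2$ satisfy $\sum_tp_t\le2nP$.

For a random matrix $A$ with $M_1+M_2$ columns, take i.i.d. copies $A_t$ and i.i.d. noises $z_t\sim\mathcal{CN}(0,I)$, independent of each other and of $X$. Define

$$Y_A=(A_tx_t+z_t)_{t\le n},\qquad J(A)=\frac{I(X;Y_A\mid S)}{n\log P},$$

where the state $S$ is $(A_t)_{t\le n}$. For a given code, $J(A)$ depends only on the law of $A$. It does not change if $S$ is enlarged, provided $S$ stays independent of the input and noise. Since $X$ takes finitely many values, all the mutual informations below are finite.

### The kernel inequality

**Lemma 1.** *Let $A$ and $B$ be jointly distributed random matrices with $M_1+M_2$ columns. If $\mathbb E\|A\|^2<\infty$ and $\dim A(\ker B)\le k$ almost surely, then*

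$$J(A)\le J(B)+k+o(1).$$

*Proof.* We predict $Y_A$ linearly from $Y_B$. With $B^+$ the pseudoinverse of $B$, put

$$C=\begin{cases}AB^+&\text{if }\|AB^+\|^2\le P,\\ 0&\text{otherwise,}\end{cases}\qquad\quad D=A-CB.$$

The matrix $I-B^+B$ is the orthogonal projection onto $\ker B$. Hence $\operatorname{rank}D\le k$ in the first case, and $\|D\|\le\|A\|$ in both cases.

Generate $Y_A$ and $Y_B$ from i.i.d. pairs $S=(A_t,B_t)_{t\le n}$ with independent noises $z_t$ and $z'_t$. The prediction error is

$$r_t=(A_tx_t+z_t)-C_t(B_tx_t+z'_t)=D_tx_t+z_t-C_tz'_t.$$

Because $x_t$ is independent of $S$, we have $\mathbb E[r_tr_t^*\mid S]\preceq I+C_tC_t^*+p_tD_tD_t^*$. Therefore

$$\begin{aligned}
(n\log P)\,[J(A)-J(B)]&\le I(X;Y_A\mid Y_B,S)\\
&=h(r_1,\dots,r_n\mid Y_B,S)-\sum_t h(z_t)\\
&\le\sum_t\big[h(r_t\mid S)-h(z_t)\big]\\
&\le\sum_t\mathbb E\log\det(I+CC^*+p_tDD^*)\\
&\le n\,\mathbb E\log\det(I+CC^*+2P\,DD^*).
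\end{aligned}$$

The last two steps use maximum entropy and Jensen's inequality.

Thus $J(A)-J(B)\le\mathbb E\,g_P$, where $g_P=\log\det(I+CC^*+2PDD^*)/\log P$. Every fixed $(A,B)$ falls in the first case for all large $P$, so $g_P$ converges pointwise to a limit that is at most $k$. If $A$ has $N$ rows, then for $P\ge2$,

$$0\le g_P\le\frac{N\log(1+P+2P\|A\|^2)}{\log P}\le N\big[1+\log(2+2\|A\|^2)\big].$$

The right side is integrable, so dominated convergence completes the proof. ∎

Taking $B=0$, and then applying the lemma in both directions, gives two consequences for square-integrable matrices:

$$\operatorname{rank}A\le k\ \text{ a.s.}\quad\Longrightarrow\quad J(A)\le k+o(1),\tag{2}$$

$$\ker A=\ker B\ \text{ a.s.}\quad\Longrightarrow\quad J(A)=J(B)+o(1).\tag{3}$$

### Isotropic matrices

Let $U$ be a uniformly (Haar) distributed $M_2\times M_2$ unitary matrix, and let $U^{[k]}$ denote its first $k$ rows. Define

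$$f(0)=0,\qquad f(k)=J\big([\,0\ \ U^{[k]}\,]\big)\quad(1\le k\le M_2).$$

The zero block has $M_1$ columns, so $f(k)$ is the normalized information in $k$ random orthogonal measurements of user 2's signal.

**Lemma 2.**

1. *If $H$ is isotropic and square-integrable, has $M_2$ columns, and has rank $k\ge 1$ almost surely, then $J([\,0\ \ H\,])=f(k)+o(1)$.*
2. *For every $P$, the sequence $f(0),\dots,f(M_2)$ is nondecreasing and concave.*

*Proof.* (1) Take $U$ independent of $H$. Gram–Schmidt gives a unitary matrix $G=G(H)$ whose first $k$ rows span the row space of $H$. Then $HU$ and $(GU)^{[k]}$ have the same kernel. Conditioning on $U$ shows that $HU$ has the law of $H$. Conditioning on $H$ shows that $GU$ has the law of $U$. Now apply (3).

(2) Let $S=(U_t)_{t\le n}$. Let $V_k$ be the length-$n$ noisy output of row $k$, and write $V_{<k}=(V_1,\dots,V_{k-1})$. By the chain rule,

$$(n\log P)\,[f(k)-f(k-1)]=I(X;V_k\mid V_{<k},S)=h(V_k\mid V_{<k},S)-n\log(\pi e).$$

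So the increments are nonnegative. Swapping rows $k$ and $k+1$ in every $U_t$ preserves the law of $S$, and $S$ is independent of $X$. Hence

$$h(V_{k+1}\mid V_{<k},V_k,S)\le h(V_{k+1}\mid V_{<k},S)=h(V_k\mid V_{<k},S),$$

so the increments are nonincreasing. ∎

### Completion of the proof

Let $S$ now consist of all the channel matrices, and let $Y_j$ be the output sequence of receiver $j$. Fano's inequality gives $(1-1/P)\,nR_i\le I(X_i;Y_i\mid S)+1$. Since $X_1$, $X_2$ and $S$ are independent,

$$\begin{aligned}
I(X_1;Y_1\mid S)&=I(X;Y_1\mid S)-I(X_2;Y_1\mid X_1,S),\\
I(X_2;Y_2\mid S)&\le I(X_2;Y_2\mid X_1,S).
\end{aligned}$$

Subtracting the known signal of user 1 shows that $I(X_2;Y_j\mid X_1,S)=(n\log P)\,J([\,0\ \ H_{2j}\,])$. The matrices $H_{21}$ and $H_{22}$ have ranks

$$a=\min(M_2,N_1),\qquad b=\min(M_2,N_2).$$

Dividing by $n\log P$ and applying Lemma 2(1), we obtain

$$d_1\le J([\,H_{11}\ \ H_{21}\,])-f(a)+o(1),\qquad d_2\le f(b)+o(1).\tag{4}$$

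By (2), $f(b)\le b+o(1)$, which proves (1a) for $i=2$.

Put $c=\min(a,b)$. Lemma 2(2) and $f(0)=0$ give $f(a)\ge f(c)\ge(c/b)f(b)$. So (4) and (2) yield

$$d_1+\frac cb\,d_2\le J([\,H_{11}\ \ H_{21}\,])+o(1)\le\min(M_1+M_2,N_1)+o(1).$$

Letting $P\to\infty$ proves (1b). Exchanging the users proves (1c), and (1a) for $i=1$. ∎

## 4. The sharp converse

**Theorem 2** (Zhu and Guo [4]; see also [5]). *Under the hypotheses of Theorem 1, suppose that $M_1<N_1\le b=\min(M_2,N_2)$, and put $L=N_1-M_1$. Then every achievable DoF pair satisfies*

$$d_1+\frac{M_1}{b-L}\,(d_2-L)\le M_1.$$

*Proof.* Let $\Pi$ be the orthogonal projection of $\mathbb C^{N_1}$ whose kernel is the column space of $H_{11}$. It has rank $L$. Put

$$A=[\,H_{11}\ \ H_{21}\,],\qquad B=\Pi A=[\,0\ \ \Pi H_{21}\,].$$

Then $A(\ker B)\subseteq\ker\Pi$, which has dimension $M_1$. The matrix $\Pi H_{21}$ is isotropic because $\Pi$ is independent of $H_{21}$. It has rank $L$ because $H_{21}$ is onto. Lemmas 1 and 2(1) therefore give

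$$J(A)\le M_1+f(L)+o(1).$$

Now use (4) with $a=N_1$, then concavity at the points $L<N_1\le b$, and finally $f(b)\ge d_2-o(1)$ and $f(L)\le L+o(1)$:

$$M_1-d_1+o(1)\ \ge\ f(N_1)-f(L)\ \ge\ \frac{M_1}{b-L}\,[f(b)-f(L)]\ \ge\ \frac{M_1}{b-L}\,(d_2-L)-o(1).$$

Letting $P\to\infty$ completes the proof. ∎

Theorems 1 and 2, together with the mirror image of Theorem 2, give the whole converse in [4] for i.i.d. fading. The resulting region is achievable, for example, under Rayleigh fading [4].

## 5. Remarks on the hypotheses

**Amplitudes cannot always be removed at constant cost.** Let $\xi$ be uniform on $(0,1)$, and let $\theta$ be an independent uniform phase. The scalar channel $H=2^{-1/\xi}e^{i\theta}$ is isotropic, bounded and nonzero, so Theorem 1 allows it. However, $\mathbb E\log(1/|H|)=\mathbb E[1/\xi]=\infty$.

With a Gaussian input of power $P$, the information lost relative to the channel $e^{i\theta}$ is

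$$\mathbb E\log\frac{1+P}{1+P\,2^{-2/\xi}},$$

which tends to infinity by Fatou's lemma. So the input-independent constants in the amplitude comparisons of [1, 4] cannot be finite for this law. The loss is still $o(\log P)$, and the cutoff in the definition of $C$ is what allows Lemma 1 to handle it.

**Weaker assumptions suffice.** Second moments were used only to dominate $g_P$, so $\mathbb E\log(1+\|H_{ij}\|)<\infty$ is enough. Independence between the four links was not used in the proof of Theorem 1.

**Block fading.** Both theorems hold in the block-fading model of [4], in which all links stay constant on common blocks of $T$ slots. In the definition of $J$, hold each independent copy for $T$ slots. Lemma 1 uses only the law of $(A_t,B_t)$ at each single time, and the row swap in Lemma 2 still preserves the law of $S$. The proofs are otherwise unchanged.

## References

Lemma and theorem numbers refer to the arXiv versions.

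[1] Y. Zhu and D. Guo, "Isotropic MIMO interference channels without CSIT: The loss of degrees of freedom," *Proc. Allerton Conference*, 2009. arXiv:0910.2961.

[2] C. Huang, S. A. Jafar, S. Shamai and S. Vishwanath, "On degrees of freedom region of MIMO networks without channel state information at transmitters," *IEEE Trans. Inf. Theory* 58, 2012. arXiv:0909.4017.

[3] C. S. Vaze and M. K. Varanasi, "The degree-of-freedom regions of MIMO broadcast, interference, and cognitive radio channels with no CSIT," *IEEE Trans. Inf. Theory* 58, 2012. arXiv:0909.5424.

[4] Y. Zhu and D. Guo, "The degrees of freedom of isotropic MIMO interference channels without state information at the transmitters," *IEEE Trans. Inf. Theory* 58, 2012. arXiv:1008.5196.

[5] C. S. Vaze and M. K. Varanasi, "A new outer bound via interference localization and the degrees of freedom regions of MIMO interference networks with no CSIT," *IEEE Trans. Inf. Theory* 58, 2012. arXiv:1105.6033.

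[6] B. Rassouli, C. Hao and B. Clerckx, "A new proof for the DoF region of the MIMO networks with no CSIT," 2015. arXiv:1501.01563.

[7] C. Wang, H. Sun and S. A. Jafar, "Genie chains: Exploring outer bounds on the degrees of freedom of MIMO interference networks," 2014. arXiv:1404.2258.

[8] T. S. Han, "Nonnegative entropy measures of multivariate symmetric correlations," *Information and Control* 36, 1978.

[9] T. M. Cover and J. A. Thomas, *Elements of Information Theory*, 2nd ed., Wiley, 2006.
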